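\documentclass[runningheads]{llncs}

\usepackage{amssymb,amsmath}
\usepackage{times}
\usepackage[boxed,vlined]{algorithm2e}
\DontPrintSemicolon
\SetArgSty{}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}

\title{Bounding Block Crossings One Line at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Where metro lines share a track, a map is easier to read if they change
places in few \emph{block crossings}. Fink and Pupyrev showed that, for a set
$L$ of lines, $|L|\sqrt{|E'|}$ monotone block crossings suffice, where $E'$ is
the set of shared edges. Their proof merges parallel lines and rests on an
inequality for $0/1$-matrices. We give a simpler proof that needs neither:
on each edge, we repeatedly remove one explicitly described line and count the
lines that it meets there for the first time. The argument also sharpens the
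bound to one that is attained exactly by infinitely many instances.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a metro map, the lines that use a common track are drawn side by side, and
some of them have to change places on the way. A \emph{block crossing} lets
two adjacent bundles of lines do so at once. Fink and Pupyrev~\cite{fp13}
introduced the problem of ordering lines with few block crossings. Their main
theorem bounds the number of block crossings needed on an arbitrary network.
Our aim is to prove this theorem in a simpler way.

\subsubsection{Problem definition.}
We use the model of~\cite{fp13}. We are given a graph $G=(V,E)$, not
necessarily planar, with a cyclic order of the edges around each vertex, and a
set $L$ of simple paths, the \emph{lines}. Lines end at vertices of degree
one, and no two at the same vertex (\textbf{path terminal property}). If two
lines meet, their common vertices and edges form a path (\textbf{path
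intersection property}). Let $L_e$ be the set of lines using edge $e$, and let
$E'=\{e\in E : |L_e|\ge 2\}$.

A \emph{block move} exchanges two adjacent blocks of consecutive elements of a
sequence. A \emph{solution} specifies, for each edge $e=(u,v)$, an order of
$L_e$ at $u$, an order of $L_e$ at $v$, and block moves that turn the first
into the second. These moves are the \emph{block crossings}. Both orders are
read from left to right, looking from $u$ to $v$. The orders must be
\emph{consistent}, that is, lines sharing an edge do not cross in a vertex.
Explicitly, suppose that two lines enter a vertex along the same edge. If they
leave along the same edge, they keep their sides. Otherwise, they arrive in
the left-to-right order of their two exits, as given by the cyclic order. A
solution is \emph{monotone} if no two lines cross twice.

\subsubsection{Our contribution.}
The main theorem of~\cite[Sec.~5]{fp13} provides, in $O(|E|^2|L|)$ time, a
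monotone solution with $O(|L|\sqrt{|E'|})$ block crossings; its proof gives
the constant~$1$. We prove this, including the constant, as
Theorem~\ref{thm:main}.

As in~\cite{fp13}, we charge the block crossings on an edge to the pairs of
lines that meet there for the first time. The difficulty is to show that there
are enough such pairs. For this, Fink and Pupyrev partition the lines into
groups at both ends of the edge, merge lines that agree in both groups, sort
by insertion into a largest group, and undo the merging. They then express
the number of pairs by the row and column sums of a $0/1$-matrix and estimate
it by an algebraic lemma.

We simply keep a largest crossing-free set of lines in place and move each
other line once (Sec.~\ref{sec:edge}). The analysis is a single observation:
\emph{the last line of the first group and the lines that it has met before
are pairwise non-crossing} (Lemma~\ref{lem:count}). Removing this line and
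repeating yields all the pairs that we need. The algorithm does not even
compute the groups. As by-products, we get the improvements listed in
Table~\ref{tab:compare}, and the new bound holds with equality on Steiner
systems (Theorem~\ref{thm:tight}).

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Fink and Pupyrev~\cite{fp13} & this paper\\
\hline\hline
lines kept in place & largest group after merging & largest crossing-free set\\
pairs found for $t$ moves & $t^2/2$ & $t(t+1)/2$\\
block crossings $b$ & $b^2\le |E'||L|^2$ & $b(b+|E'|)\le |E'||L|(|L|-1)$\\
running time & $O(|E|^2|L|)$ & $O(|E||L|^2)$\\
\hline
\end{tabular}
\medskip
\caption{The two proofs compared. Note that $|L|\le|E|$.}
\label{tab:compare}
\end{table}

\subsubsection{Related work.}
Argyriou et al.~\cite{argyriou10} and N\"ollenburg~\cite{nollenburg10} gave
polynomial-time algorithms that minimize pairwise crossings under the path
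terminal property. Bereg et al.~\cite[Sec.~6.1]{bereg12} compare two paths by
following them to a fork or to an edge treated earlier. Our orders at the ends
of the edges are of this known kind. The groups, the charging to pairs, the
use of the Cauchy--Schwarz inequality, and the worst-case construction are due
to Fink and Pupyrev~\cite{fp13}. So is the statement of Lemma~\ref{lem:sort},
which they do not use for general graphs and for which we give a short
induction. The new ingredient is Lemma~\ref{lem:count}. All proofs below are
self-contained.

The work~\cite{fp13} has a journal version with Wolff~\cite{fpw15}; see also
Fink's thesis~\cite{fink14}. Our comparisons are with the text of~\cite{fp13},
and we know of no essentially different proof.

\section{Block Crossings on a Single Edge}
\label{sec:edge}

Let $\pi$ and $\tau$ be two orders of a set $X$. An \emph{inversion} is a pair
that is ordered differently in $\pi$ and $\tau$, and a subset of $X$ is
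\emph{crossing-free} if it contains no inversion. A block move is
\emph{monotone} if it puts every pair that it exchanges into the order
of~$\tau$. Thus, monotone moves leading from $\pi$ to $\tau$ exchange each
inversion once and no other pair.

\begin{lemma}
\label{lem:sort}
If $S\subseteq X$ is crossing-free, then at most $|X|-|S|$ monotone block
moves turn $\pi$ into $\tau$.
\end{lemma}
\begin{proof}
We use induction on $|X|$, the empty set being trivial. Let $x$ be first in
$\pi$ and let $y$ be first in $\tau$. If $x=y$, we ignore this element.
Otherwise, $\{x,y\}$ is an inversion, so $x\notin S$ or $y\notin S$. If
$y\notin S$, we move $y$ to the front and then sort the rest by induction. If
$x\notin S$, we sort the rest by induction and then move $x$ from the front to
its place. In both cases, the one additional move is monotone.
\end{proof}

A largest crossing-free set is a longest increasing subsequence of $\pi$ with
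respect to $\tau$. The standard dynamic program finds it in $O(|X|^2)$ time,
and the moves above can be listed within the same time.

\section{Block Crossings on General Graphs}
\label{sec:graph}

Number the edges arbitrarily, and call an edge \emph{earlier} than another if
its number is smaller. Consider two lines that share an edge, and let $P$ be
their common path. We call the pair \emph{new} on the earliest edge of $P$,
and \emph{old} on the other edges of $P$. By the path terminal property, the
two lines fork at both ends of $P$, and each fork dictates which of them is on
the left. We order the pair as follows.

\begin{quote}
\textbf{Rule.} Cut $P$ in the middle of its earliest edge. Along each of the
two pieces, keep the two lines on the sides dictated by the fork of that
piece.
\end{quote}

By construction, the pair does not cross in a vertex, and it has the same
order at both ends of every edge on which it is old. We have to check that
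these pairwise decisions fit together.

\begin{lemma}
\label{lem:order}
At each end $v$ of an edge $e$, the rule defines a linear order of $L_e$. This
order splits into \emph{groups} of consecutive lines such that two lines are
in the same group if and only if their common path has an edge beyond $v$ that
is earlier than $e$.
\end{lemma}
\begin{proof}
We use induction on the number of $e$. Follow each line of $L_e$ from $e$
through $v$ until it ends or has traversed an edge earlier than $e$. Call this
walk its \emph{route}, and group the lines by their routes. By the two path
properties, these are the groups described in the lemma. No route is a proper
prefix of another, so the routes are ordered lexicographically from left to
right.

If two lines have different routes, their earliest common edge is not beyond
$v$. Hence, the rule orders them at $v$ by their fork on this side of $e$,
that is, in the order of their routes. If two lines have the same route, it
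ends with an edge $f$ earlier than $e$, and the edges between $e$ and $f$ are
later than $e$. So the cut is not between $v$ and the near end of $f$, and the
rule orders the two lines in the same way at these two places. Thus each group
copies its order from an earlier edge, where it is linear by induction.
\end{proof}

Algorithm~\ref{alg:main} now treats every edge on its own.

\begin{algorithm}[t]
\caption{Computing a monotone solution}
\label{alg:main}
Order $L_e$ at both ends of every edge $e$ by the rule\;
\ForEach{edge $e\in E'$}{
  Find a largest crossing-free set $S_e\subseteq L_e$ for the two orders on $e$\;
  Turn one order into the other by Lemma~\ref{lem:sort}\;}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Algorithm~\ref{alg:main} computes a monotone solution in
$O(|E||L|^2)\subseteq O(|E|^2|L|)$ time. Its number $b$ of block crossings
satisfies
\begin{equation}
\label{eq:bound}
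  b\,(b+|E'|)\;\le\;|E'|\,|L|\,(|L|-1).
\end{equation}
In particular, $b\le|L|\sqrt{|E'|}$.
\end{theorem}
\begin{proof}
The orders are consistent by the rule. A pair crosses only on the edge where
it is new, and at most once there, so the solution is monotone.

Applying the rule to one pair takes $O(|E|)$ time. Given the results, the two
orders on $e$, the set $S_e$, and the moves are found in $O(|L|^2)$ time per
edge. Moreover, $|L|\le|E|$, as no two lines share a terminal edge.

Let $b_e\le|L_e|-|S_e|$ be the number of block crossings on $e$. By
Lemma~\ref{lem:count} below, at least $b_e(b_e+1)/2$ pairs are new on $e$. No
pair is new on two edges, so $\sum_{e\in E'}b_e(b_e+1)\le|L|(|L|-1)$. The
Cauchy--Schwarz inequality now gives
\[
  b^2\;\le\;|E'|\sum_{e\in E'}b_e^2\;\le\;|E'|\bigl(|L|(|L|-1)-b\bigr),
\]
which is~\eqref{eq:bound}.
\end{proof}

\begin{lemma}
\label{lem:count}
Let $t=|L_e|-|S_e|$. At least $t(t+1)/2$ pairs are new on $e$.
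\end{lemma}
\begin{proof}
Let $\pi$ and $\tau$ be the orders at the two ends of $e$. By
Lemma~\ref{lem:order}, a pair is old on $e$ exactly if it lies in a group of
$\pi$ or in a group of $\tau$. Recall that old pairs are not inversions.

Let $A$ be the first group of $\pi$, let $z$ be the last line of $A$ in $\pi$,
and let $B$ be the group of $z$ in $\tau$. We claim that $A\cup B$ is
crossing-free. Pairs within $A$ or within $B$ are old, so consider
$x\in A\setminus B$ and $y\in B\setminus A$. In $\pi$, line $x$ precedes $y$
because $A$ comes first. In $\tau$, line $x$ precedes $z$ as it does in $\pi$.
It therefore precedes the whole block $B$, including $y$. This proves the
claim.

Hence $|A\cup B|\le|S_e|$. So there are at least $t$ lines outside $A\cup B$,
and each of them forms a new pair with $z$. Now delete $z$ from both orders,
discard empty groups, and repeat. The groups remain consecutive, and
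crossing-free sets still have size at most $|S_e|$. In $t$ rounds, we
therefore find at least $t+(t-1)+\dots+1$ distinct new pairs.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Although we do not need it, the estimate for the original sorting step
of~\cite{fp13} can also be put as a direct count. After their merging, groups
at opposite ends share at most one line, and they spend at most one move on
each of the $t$ lines outside a largest group $A$. Let $a=|A|$. Each of these
$t$ lines is in at most $2(a-1)$ old pairs, hence in at least $t-a+1$ new
pairs. It also forms a new pair with at least $a-1$ lines of $A$. Counting
\emph{ordered} new pairs by whether their first line is outside or inside $A$
gives at least $t(t-a+1)+t(a-1)=t^2$ of them. Summing as above bounds their
algorithm by $|L|\sqrt{|E'|}$ as well.
\end{remark}

\paragraph{Worst-Case Examples.}
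Fink and Pupyrev used projective planes to show that the order of magnitude
$|L|\sqrt{|E'|}$ is best possible. Their construction works for any
\emph{Steiner system}, that is, a family of $r$-element subsets of an
$n$-element set, with $n\ge r\ge2$, that covers each pair exactly once.
Besides the projective planes, there are trivial examples with $r=2$ and with
$r=n$ for every $n$.

\begin{theorem}
\label{thm:tight}
Every Steiner system yields an instance with $|L|=n$ on which an optimal
monotone solution attains equality in~\eqref{eq:bound}. Every solution of this
instance, monotone or not, has at least $|L|\sqrt{|E'|}/6$ block crossings.
\end{theorem}
\begin{proof}
Take one edge for each of the $m=n(n-1)/(r(r-1))$ sets, with all these edges
disjoint. For each element, route a line through the edges of the sets that
contain it, using private connecting edges and private terminals. Any two
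lines meet in exactly one edge, so both path properties hold and $|E'|=m$.
Choose the cyclic orders such that each edge of $E'$ has to turn
$[r,\dots,1]$ into $[1,\dots,r]$.

On each such edge, $r-1$ \emph{descents} (adjacent pairs in decreasing order)
must disappear. A block move
\[
  [\dots p\;\;x\dots x'\;\;y\dots y'\;\;q\dots]\;\to\;
  [\dots p\;\;y\dots y'\;\;x\dots x'\;\;q\dots]
\]
lowers the number of descents by at most three. A monotone move lowers it by
at most one, since $p>x$ implies $p>y$, and $y'>q$ implies $x'>q$. Thus a
monotone solution needs $b=m(r-1)$ block crossings, and any solution needs
$b/3$. As $b(b+m)=m\,n(n-1)$, Theorem~\ref{thm:main} shows that $b$ is the
monotone optimum. Finally, $b^2=m\,n(n-1)(r-1)/r\ge mn^2/4$.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

The worst-case bound for block crossings follows from letting each pair cross
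on its earliest common edge and then counting new pairs one line at a time.
For monotone solutions, the resulting bound is exact whenever $|L|$ and $|E'|$
are the parameters of a Steiner system. For arbitrary solutions, our upper and
lower bounds differ by a constant factor, and we leave the best constant open.
Our algorithm also works with any numbering of the edges. It would be
interesting to know whether a suitable numbering leads to an approximation
guarantee.

\begin{thebibliography}{6}

\bibitem{argyriou10}
Argyriou, E.N., Bekos, M.A., Kaufmann, M., Symvonis, A.: On metro-line
crossing minimization. J. Graph Algorithms Appl. 14(1), 75--96 (2010)

\bibitem{bereg12}
Bereg, S., Holroyd, A.E., Nachmanson, L., Pupyrev, S.: Edge routing with
ordered bundles. arXiv:1209.4227 (2012)

\bibitem{fink14}
Fink, M.: Crossings, Curves, and Constraints in Graph Drawing. W\"urzburg
University Press (2014)

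\bibitem{fp13}
Fink, M., Pupyrev, S.: Ordering metro lines by block crossings.
arXiv:1305.0069 (2013)

\bibitem{fpw15}
Fink, M., Pupyrev, S., Wolff, A.: Ordering metro lines by block crossings.
J. Graph Algorithms Appl. 19(1), 111--153 (2015)

\bibitem{nollenburg10}
N\"ollenburg, M.: An improved algorithm for the metro-line crossing
minimization problem. In: Eppstein, D., Gansner, E.R. (eds.) GD 2009. LNCS,
vol. 5849, pp. 381--392. Springer, Heidelberg (2010)

\end{thebibliography}

\end{document}
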